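\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The moment threshold for the edge-averaging process]{The moment threshold for almost sure convergence \\ of the edge-averaging process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the edge-averaging process, neighboring vertices of a graph replace their opinions by their average at the rings of independent Poisson clocks. Gantert and Vilkas conjectured that on an infinite graph of bounded degree, i.i.d.\ integrable initial opinions converge almost surely to their mean. Elboim, Peres and Peretz proved this assuming a moment of order $p>4$. We show that the conjecture fails, already on a tree of maximal degree $3$, and we find the exact condition: almost sure convergence holds on all graphs of bounded degree if and only if the initial opinions are in $L^p$ for every $p<2$. For degrees at most $\Delta$, the critical exponent is $2-\log 3/\log\Delta+O(\log^{-2}\Delta)$. If unbounded degrees are allowed, the exact condition is weak $L^2$. On $\ZZ^d$ the conjecture is true, even for stationary ergodic initial opinions.
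\end{abstract}

\maketitle

\section{Introduction}

Suppose that each agent in an infinite network receives a noisy measurement of the same quantity, and that neighbors repeatedly meet and average their current estimates. This is the \emph{edge-averaging process}; see \cite{AL} for a survey. The estimate of a given agent is a weighted mean of more and more measurements, so one expects it to obey a law of large numbers.

Gantert and Vilkas \cite{GV} proved such a law in $L^2$ and conjectured the strong law: on a graph of bounded degree, every opinion should converge almost surely as soon as the i.i.d.\ initial opinions have a mean. Elboim, Peres and Peretz \cite[Theorem 1.4]{EPP} obtained almost sure convergence for initial opinions in $L^p$ with $p>4$. To our knowledge this is the best previous result; Zuo \cite{Zuo} recently listed the weakening of this assumption as an open question.

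We determine the right assumption. It lies far from $L^1$, for the following reason. A very large initial opinion can fill a finite region with a narrow exit, and it then stays there for a long time. Meanwhile, the clocks on the path to a given agent have many chances to ring in an order that carries an unusually large share of this opinion to the agent. Such bursts are too brief to affect convergence in probability, but they can destroy almost sure convergence.

\subsection{The model}
Let $G=(V,E)$ be an infinite connected graph, of bounded degree unless stated otherwise. The edges carry independent Poisson processes $N^e$ of rate $1$. The opinion of $v$ at time $t$ is $f_t(v)$. A ring of the edge $xy$ at time $t$ sets
$$f_t(x)=f_t(y)=\tfrac12\big(f_{t-}(x)+f_{t-}(y)\big).$$
The initial profile $f_0$ is independent of the clocks. Except in Theorem~\ref{thm:lattice}, its values are i.i.d.\ copies of an integrable random variable $X$ with mean $\mu$. We say that the process \emph{converges} if $f_t(v)\to\mu$ almost surely for every $v$, and that it \emph{blows up} if $\limsup_{t\to\infty}|f_t(v)|=\infty$ almost surely for every $v$.

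\subsection{Graphs of bounded degree}
Our main result characterizes the laws for which the strong law always holds.

\begin{thm}\label{thm:main}
If $\EE|X|^p<\infty$ for every $p\in[1,2)$, then the process converges on every infinite connected graph of bounded degree. Otherwise, it blows up on some tree of bounded degree.
\end{thm}

This follows at once from the next theorem, which locates the threshold for a given degree bound.

\begin{thm}\label{thm:degree}
For every $\Delta\ge3$ there are exponents $p_-(\Delta),p_+(\Delta)\in(1,2)$, with
$$p_\pm(\Delta)=2-\frac{\log 3}{\log\Delta}+O\Big(\frac1{\log^2\Delta}\Big)\qquad\text{as }\Delta\to\infty,$$
and a tree $\mathbb T_\Delta$ of maximal degree $\Delta$, such that the following hold.
\begin{enumerate}
\item[(a)] If $\EE|X|^p<\infty$ for some $p>p_+(\Delta)$, then the process converges on every infinite connected graph with degrees at most $\Delta$.
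\item[(b)] If $\EE|X|^p=\infty$ for some $p\in(1,p_-(\Delta))$, then the process blows up on $\mathbb T_\Delta$.
\end{enumerate}
\end{thm}

Since $p_-(3)>1$, the conjecture of Gantert and Vilkas is false on $\mathbb T_3$.

\subsection{Unbounded degrees and lattices}
A locally finite graph is \emph{stochastically complete} if the random walk that crosses each incident edge at rate $1/2$ does not explode. The process is well defined on such graphs \cite[Section 6]{EPP}, and for this larger class the exact condition is slightly stronger.

\begin{thm}\label{thm:weak}
If $\sup_{z>0}z^2\,\PP(|X|>z)<\infty$, then the process converges on every infinite, connected, stochastically complete graph. Otherwise, it blows up on some stochastically complete tree.
\end{thm}

On the lattice, the conjecture holds, and independence is not needed. This answers a question in \cite[Section 7, item 2]{EPP}, which was posed for bounded opinions.

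\begin{thm}\label{thm:lattice}
Let $G=\ZZ^d$, $d\ge1$. If $f_0$ is stationary and ergodic under translations, and $f_0(0)$ is integrable with mean $\mu$, then the process converges.
\end{thm}

\subsection{Other related work}
For bounded i.i.d.\ opinions on $n$ vertices, the sharp consensus time $O(\log^2n)$ was found in \cite{EPP}, and Zuo \cite{Zuo} treated the same problem under moment assumptions. From \cite{EPP} we take the bound \eqref{eq:Q} below and the holding-time argument in Lemma~\ref{lem:occupation}. The dissipation of the quadratic sum goes back to Aldous and Lanoue \cite{AL}.

Comparing the process with the heat flow through a martingale, and expanding squared gradients in a series, are ideas used by Sau \cite{Sau1,Sau2} on the discrete torus. Our main addition is a weighted estimate for this series on an arbitrary graph (Proposition~\ref{prop:w}). Eide \cite{Eide} proved $\ell^1$ and $\ell^2$ concentration and a central limit theorem on $\ZZ^d$; we need a pointwise version with high moments. Our counterexamples count the vertices whose weight ever exceeds a given level, in the spirit of the criterion of Jamison, Orey and Pruitt \cite{JOP} for weighted averages.

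\section{Fragmentation and heat flow}\label{sec:frag}

Fix $o\in V$, and let the degrees be at most $\Delta$. We write $|g|_q$ for the norm in $\ell^q(V)$ and $\|Z\|_q$ for the norm in $L^q(\PP)$. Orient the edges arbitrarily. For $e=xy$, put $b_e:=\delta_x-\delta_y$ and $\nabla_eg:=\ip{b_e}{g}$. Define
$$L:=\sum_eb_eb_e^{\mathsf T},\qquad \cE(g):=\sum_e(\nabla_eg)^2=\ip{g}{Lg},\qquad P_t:=\exp(-tL/2).$$
The spectral theorem gives
\begin{equation}\label{eq:spec}
\cE(P_tg)\le\frac{|g|_2^2}{t},\qquad \int_0^\infty\cE(P_tg)\,dt\le|g|_2^2 .
\end{equation}
Moreover, for every edge $e$,
\begin{equation}\label{eq:dipole}
|P_tb_e|_2^2\le\frac1t,\qquad\int_0^\infty|P_tb_e|_2^2\,dt\le1 .
\end{equation}
The first bound follows from $\ip{P_tb_e}{g}^2\le\cE(P_tg)$. For the second, let $S:=\int_0^T\exp(-tL)\,dt$. Since $0\le LS\le I$, we have $\ip{b_e}{Sb_e}^2\le\cE(Sb_e)\le\ip{b_e}{Sb_e}$, so $\ip{b_e}{Sb_e}\le1$.

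We also use Stein's maximal and analyticity theorems for symmetric Markov semigroups \cite[Chapter III]{Stein}. For $1<q<\infty$, with $C_q$ depending only on $q$,
\begin{equation}\label{eq:stein}
\Big|\sup_{t\ge0}|P_tg|\,\Big|_q\le C_q|g|_q,\qquad |LP_tg|_q\le\frac{C_q}{t}|g|_q .
\end{equation}

Let $M_{s,t}$ be the random doubly stochastic matrix for which $f_t=M_{s,t}f_s$. The \emph{fragmentation process} from $v$ is $m^v_t:=M_{0,t}\delta_v$. Thus
\begin{equation}\label{eq:forward}
f_t(o)=\sum_vm_t^v(o)f_0(v).
\end{equation}
Write $m_t:=m_t^o$ and $\bar m_t:=\EE m_t=P_t\delta_o$. Reversing the clocks in $[0,t]$ shows that $M_{0,t}^{\mathsf T}$ and $M_{0,t}$ have the same law. Hence, for each fixed $t$, the variables $f_t(o)$ and $\ip{m_t}{f_0}$ have the same conditional law given $f_0$.

Let $Q_t:=|m_t|_2^2$. By \cite[Lemma 2.2]{EPP}, on any connected graph $\EE Q_t\le8\min(t,|V|^2)^{-1/2}$. In our setting, therefore,
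\begin{equation}\label{eq:Q}
|\bar m_t|_2^2\le\EE Q_t\le8t^{-1/2}.
\end{equation}
A ring of $e$ at time $u$ lowers $Q_u$ by $(\nabla_em_{u-})^2/2$. Consequently,
\begin{equation}\label{eq:diss}
\sum_e\int_T^\infty(\nabla_em_{u-})^2\,dN_u^e\le2Q_T,\qquad\int_T^\infty\EE\,\cE(m_u)\,du\le2\,\EE Q_T .
\end{equation}
Put $\widetilde N^e_u:=N^e_u-u$.

\begin{lem}\label{lem:duhamel}
Let $h\colon V\to\mathbb R$ grow at most exponentially with the distance from $o$. For $0\le t_0\le t_1\le t$,
\begin{equation}\label{eq:duhamel}
\ip{m_{t_1}}{P_{t-t_1}h}-\ip{m_{t_0}}{P_{t-t_0}h}=-\frac12\sum_e\int_{t_0}^{t_1}\nabla_em_{u-}\,\nabla_eP_{t-u}h\;d\widetilde N_u^e .
\end{equation}
Restrict the sum on the right to any deterministic set $F$ of edges. The result has mean zero and second moment
\begin{equation}\label{eq:iso}
\frac14\sum_{e\in F}\int_{t_0}^{t_1}\EE(\nabla_em_u)^2\,(\nabla_eP_{t-u}h)^2\,du .
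\end{equation}
If $|\nabla_eP_{t-u}h|\le H$ for $e\in F$ and $u\in[t_0,t_1]$, then its $L^k$ norm is at most $C_kH$ for every $k\ge2$.
\end{lem}

\begin{proof}
We have $dm_u=-\frac12Lm_u\,du-\frac12\sum_e(\nabla_em_{u-})b_e\,d\widetilde N^e_u$, and the drift cancels against the derivative of $P_{t-u}h$. The support of $m_t$ reaches distance $j$ from $o$ with probability at most $(\Delta t)^j/j!$, so all terms have finite moments. Formula \eqref{eq:iso} is the It\^o isometry. In the last case the quadratic variation is at most $H^2/2$ by \eqref{eq:diss}, and the Burkholder--Davis--Gundy inequality applies.
\end{proof}

An i.i.d.\ integrable profile $f_0$ almost surely grows at most exponentially, by Borel--Cantelli. So we may condition on $f_0$ and take $h=f_0$.

\begin{lem}\label{lem:noise}
For every $T>0$ and every edge $e$,
\begin{align}
\int_T^\infty\EE|m_t-P_{t/2}m_{t/2}|_2^2\,dt&\le\tfrac12\EE Q_{T/2},\label{eq:late}\\
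\int_0^\infty\EE|m_t-\bar m_t|_2^2\,dt&\le\tfrac12,\label{eq:all}\\
\sum_v\int_0^\infty\EE(\nabla_em^v_t)^2\,dt&\le6.\label{eq:flux}
\end{align}
\end{lem}

\begin{proof}
Summing \eqref{eq:iso} over $h=\delta_v$, with $t_1=t$, gives
$$\EE|m_t-P_{t-t_0}m_{t_0}|_2^2=\frac14\sum_e\int_{t_0}^t\EE(\nabla_em_u)^2\,|P_{t-u}b_e|_2^2\,du .$$
Take $t_0=t/2$ or $t_0=0$, integrate over $t$, and use \eqref{eq:dipole} and \eqref{eq:diss}. This proves \eqref{eq:late} and \eqref{eq:all}. For $e=xy$, time reversal gives $\sum_v\EE(\nabla_em_t^v)^2=\EE|M_{0,t}b_e|_2^2$, and
$$M_{0,t}b_e=P_tb_e+(m^x_t-P_t\delta_x)-(m_t^y-P_t\delta_y).$$
By \eqref{eq:dipole} and \eqref{eq:all}, the left side of \eqref{eq:flux} is at most $3(1+\frac12+\frac12)$.
\end{proof}

Suppose that $\mu=0$ and $X\in L^p$ with $1<p\le2$. The von Bahr--Esseen inequality \cite{vBE} and H\"older's inequality state that, for deterministic $g$,
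\begin{equation}\label{eq:vbe}
\EE|\ip{g}{f_0}|^p\le2\,\EE|X|^p\,|g|_p^p,\qquad |g|_p^p\le|g|_1^{2-p}\,|g|_2^{2(p-1)} .
\end{equation}

\begin{lem}\label{lem:heat}
Under these assumptions, $P_tf_0(o)\to0$ almost surely. Moreover, there is $C<\infty$ such that for all $e\in E$ and $T>0$,
\begin{equation}\label{eq:He}
\EE\sup_{T/2\le t\le2T}|\nabla_eP_tf_0|^p\le CT^{-(p-1)} .
\end{equation}
\end{lem}

\begin{proof}
For $g\in\ell^1(V)$,
$$\sup_{T/2\le t\le2T}|\ip{P_tg}{f_0}|\le|\ip{P_{T/2}g}{f_0}|+\frac12\int_{T/2}^{2T}|\ip{LP_tg}{f_0}|\,dt .$$
By \eqref{eq:stein}, $|LP_tg|_p\le CT^{-1}|P_{T/4}g|_p$ for $t\ge T/2$. So by \eqref{eq:vbe}, the $p$th moment of the supremum is at most $C|g|_1^{2-p}|P_{T/4}g|_2^{2(p-1)}$. Taking $g=b_e$ and using \eqref{eq:dipole} gives \eqref{eq:He}. Taking $g=\delta_o$ and using \eqref{eq:Q} gives the bound $CT^{-(p-1)/2}$, which is summable over dyadic $T\ge1$.
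\end{proof}

The next lemma holds for any initial profile independent of the clocks.

\begin{lem}\label{lem:occupation}
Suppose that for every $\eps>0$, almost surely
\begin{equation}\label{eq:criterion}
\int_1^\infty\PP\big(|\ip{m_t}{f_0}-\mu|>\eps\;\big|\;f_0\big)\,dt<\infty .
\end{equation}
Then $f_t(o)\to\mu$ almost surely.
\end{lem}

\begin{proof}
By Fubini, the set $B:=\{t:|f_t(o)-\mu|>\eps\}$ almost surely has finite Lebesgue measure. Let $\sigma_0:=0$ and $\sigma_{j+1}:=\inf(B\cap[\sigma_j+1,\infty))$. Given the past at a finite time $\sigma_j$, $j\ge1$, no edge at $o$ rings during $(\sigma_j,\sigma_j+1]$ with probability $\exp(-\deg o)$, and then this interval lies in $B$. By the conditional Borel--Cantelli lemma, this happens infinitely often almost surely on the event that all $\sigma_j$ are finite. Hence $B$ is almost surely bounded.
\end{proof}

Finally, suppose that $G$ is only stochastically complete. Then $M_{s,t}$ is the transition matrix, given the clocks, of the walk that crosses a ringing edge with probability $1/2$. Exhaust $G$ by finite connected subgraphs. The walks on these subgraphs agree with the walk on $G$ up to time $t$ with probability tending to $1$. The bounds \eqref{eq:spec}, \eqref{eq:dipole}, \eqref{eq:all} and \eqref{eq:flux} hold on finite graphs by the same proofs, so they extend to $G$ by Fatou's lemma, as does \eqref{eq:Q}. The proofs of Lemmas~\ref{lem:heat} and~\ref{lem:occupation} are unchanged, provided that in the former we disregard a Lebesgue-null set of times. This does not affect \eqref{eq:criterion}.

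\section{Proofs: convergence on graphs of bounded degree}

By \eqref{eq:duhamel}, the difference between $\ip{m_t}{f_0}$ and the heat flow is a sum of contributions from the edges, and the edge $e$ enters with weight
$$w(e):=\int_0^\infty\EE(\nabla_em_u)^2\,du .$$
By \eqref{eq:diss}, $\sum_ew(e)\le2$. We first show that a power of $w$ smaller than $1$ is still summable, so most of the weight sits on few edges. With high probability, the heat flow of $f_0$ has a small gradient on all of those edges during a whole dyadic time interval. The other edges are too light to matter.

\begin{prop}\label{prop:w}
There is a universal constant $C_0\ge81$ such that, if all degrees are at most $\Delta$ and $\theta:=\log3/\log(C_0\Delta)$, then
$$\sum_ew(e)^{1/(1+\theta)}<\infty .$$
\end{prop}

\begin{proof}
Let $P^*(x,v):=\sup_tP_t\delta_x(v)\in(0,1]$. By \eqref{eq:stein}, $\sum_vP^*(x,v)^2\le A$ for a universal $A\ge1$. Set $B:=4A\exp(8)$ and $C_0:=4B^3$. Note that $\theta\le1/4$.

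\smallskip
\noindent{\bf Step 1: a renewal equation.} Define
$$w_0(e'):=\int_0^\infty(\nabla_{e'}\bar m_u)^2\,du,\qquad\cK(e,e'):=\frac14\int_0^\infty(\nabla_{e'}P_ub_e)^2\,du .$$
Apply \eqref{eq:iso} with $h=b_{e'}$, $t_0=0$ and $t_1=t$, and integrate over $t$. This gives $w=w_0+w\cK$. By \eqref{eq:spec}, the row sums of $\cK$ are at most $1/2$. Since $w$ is summable, it follows that
\begin{equation}\label{eq:series}
w=\sum_{n\ge0}w_0\cK^n .
\end{equation}

\noindent{\bf Step 2: a weight function.} Let
$$\Gamma(x,v):=\frac{\one\{x\sim v\}}{4\Delta}+\frac{P^*(x,v)^2}{4A},\qquad\pi:=\sum_{n\ge0}\Gamma^n(o,\cdot),\qquad\psi:=\pi^{-\theta}.$$
The row sums of $\Gamma$ are at most $1/2$, so $\sum_v\pi(v)\le2$. For an edge $e'=vv'$, put
$$\Phi(e'):=\psi(v)+\psi(v'),\qquad\eta_x(e'):=\max\big(P^*(x,v),P^*(x,v')\big).$$
Then $\sum_{e'}\Phi(e')^{-1/\theta}\le2\Delta$. Since $\pi(v)\ge\pi(x)\Gamma(x,v)$, we have $\psi(v)\le(4A)^\theta P^*(x,v)^{-2\theta}\psi(x)$ for all $x,v$, and $\psi(v')\le(4\Delta)^\theta\psi(v)$ for neighbors $v,v'$. Therefore
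\begin{equation}\label{eq:Phi}
\Phi(e')\le\big(1+(4\Delta)^\theta\big)(4A)^\theta\,\eta_x(e')^{-2\theta}\,\psi(x).
\end{equation}

\noindent{\bf Step 3: where the heat flow dissipates.} Let $g$ be $\delta_x$ or $\delta_x-\delta_y$. Put $g_u:=P_ug$, and define
$$\kappa_g(e'):=\int_0^\infty\nabla_{e'}g_u\,\nabla_{e'}(g_u^+)\,du\ge0 .$$
For $0<\eta\le1$, let $\varphi(z):=2\int_0^z\min(r^+,\eta)\,dr$. Then
$$-\frac d{du}\sum_v\varphi(g_u(v))=\sum_{e'}\nabla_{e'}g_u\,\nabla_{e'}\min(g_u^+,\eta),$$
and each summand is nonnegative. As $g_u^+\le P^*(x,\cdot)$, the truncation has no effect on edges with $\eta_x(e')\le\eta$. Integrating over $u$ yields
$$\sum_{e':\,\eta_x(e')\le\eta}\kappa_g(e')\le\varphi(1)=2\eta-\eta^2 .$$
In particular, $\kappa_g$ has total mass at most $1$, and
$$\sum_{e'}\kappa_g(e')\,\eta_x(e')^{-2\theta}\le1+\int_1^\infty2z^{-1/(2\theta)}\,dz=1+\frac{4\theta}{1-2\theta}\le\exp(8\theta).$$
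Together with \eqref{eq:Phi}, this gives
\begin{equation}\label{eq:kappa}
\sum_{e'}\kappa_g(e')\Phi(e')\le4\rho\,\psi(x),\qquad\text{where}\quad\rho:=\tfrac14\big(1+(4\Delta)^\theta\big)B^\theta .
\end{equation}

\noindent{\bf Step 4: contraction.} We have $w_0=\kappa_{\delta_o}$ and $4\cK(e,\cdot)=\kappa_{b_e}+\kappa_{-b_e}$. So \eqref{eq:kappa} implies $\sum_ew_0(e)\Phi(e)<\infty$ and $\cK\Phi\le\rho\Phi$. Put $\xi:=B^\theta$. The definition of $\theta$ reads $(4\Delta)^\theta\xi^3=3$, so $1<\xi<2$ and $\rho=(\xi+3\xi^{-2})/4$. This convex function of $\xi$ equals $1$ at $\xi=1$ and is less than $1$ at $\xi=2$. Thus $\rho<1$, and \eqref{eq:series} gives $\sum_ew(e)\Phi(e)<\infty$. By H\"older's inequality,
$$\sum_ew(e)^{\frac1{1+\theta}}\le\Big(\sum_ew(e)\Phi(e)\Big)^{\frac1{1+\theta}}\Big(\sum_e\Phi(e)^{-1/\theta}\Big)^{\frac\theta{1+\theta}}<\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}(a)]
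Let $s:=1/(1+\theta)$ and
$$p_+(\Delta):=1+s=2-\frac{\log3}{\log(3C_0\Delta)}\in\big[\tfrac95,2\big).$$
We may assume that $\mu=0$ and $1+s<p\le2$. Choose $\delta>0$ with $s+2\delta<p-1$. Below, $T$ ranges over $1,2,4,\dots$, and constants do not depend on $T$. Let
$$H_e=H_e(T):=\sup_{T/2\le t\le2T}|\nabla_eP_tf_0| .$$
For $t\in[T,2T)$, write
$$\ip{m_t}{f_0}=P_tf_0(o)+I^{(1)}_t+I^{(2)}_t+I^{(3)}_t,\qquad I^{(3)}_t:=\ip{m_t-P_{t/2}m_{t/2}}{f_0}.$$
Here $I^{(1)}_t$ and $I^{(2)}_t$ are the parts of the right side of \eqref{eq:duhamel}, with $h=f_0$, $t_0=0$ and $t_1=t/2$, that come from edges with $H_e\le T^{-\delta}$ and $H_e>T^{-\delta}$, respectively. The first term tends to zero by Lemma~\ref{lem:heat}. By Lemma~\ref{lem:occupation}, it remains to show that $\int_1^\infty\PP(|I^{(j)}_t|>\eps\mid f_0)\,dt<\infty$ almost surely for $j=1,2,3$.

For $j=1$, Lemma~\ref{lem:duhamel} gives $\EE[|I_t^{(1)}|^k\mid f_0]\le CT^{-k\delta}$, and we take $k>1/\delta$.

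For $j=2$, formula \eqref{eq:iso} gives
$$\int_T^{2T}\EE\big[(I_t^{(2)})^2\mid f_0\big]\,dt\le U_T:=T\sum_ew(e)H_e^2\,\one\{H_e>T^{-\delta}\}.$$
Since $s<1$ and $0<p-2s<2$, the bound \eqref{eq:He} and Proposition~\ref{prop:w} imply
$$\EE U_T^s\le T^{s+2\delta}\sum_ew(e)^s\,\EE H_e^p\le CT^{s+2\delta-(p-1)} .$$
Thus $\sum_TU_T^s<\infty$ almost surely, and hence $\sum_TU_T<\infty$ almost surely.

For $j=3$, we apply \eqref{eq:vbe} conditionally on the clocks, followed by Jensen's inequality, \eqref{eq:late} and \eqref{eq:Q}:
$$\int_T^{2T}\EE|I_t^{(3)}|^p\,dt\le CT^{2-p}\Big(\int_T^{2T}\EE|m_t-P_{t/2}m_{t/2}|_2^2\,dt\Big)^{p-1}\le CT^{(5-3p)/2}.$$
This is summable because $p>5/3$. In each case Markov's inequality completes the proof.
\end{proof}

\section{Proofs: the lattice}

On $\ZZ^d$, the fragmentation process is close to a Gaussian density at every site, which reduces Theorem~\ref{thm:lattice} to the ergodic theorem. Take $o=0$, and let $\gamma_t(v):=(2\pi t)^{-d/2}\exp(-|v|^2/2t)$. Constants in this section may depend on $d$. We use the standard random walk estimates \cite[Chapter 2]{LL}
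\begin{equation}\label{eq:lclt}
|\bar m_t-\gamma_t|_\infty+\sup_e|\nabla_e\bar m_t|\le Ct^{-(d+1)/2},\qquad\sum_v\bar m_t(v)|v|^k\le C_kt^{k/2}\qquad(t\ge1),
\end{equation}
and the Nash inequality $\cE(g)\ge c|g|_2^{2+4/d}$ for probability vectors $g$ \cite[Section 14]{Woess}.

\begin{lem}\label{lem:local}
For all $k\ge2$, $t\ge4$ and $v\in\ZZ^d$, we have $\|m_t(v)-\gamma_t(v)\|_k\le C_kt^{-d/2-1/8}$.
\end{lem}

\begin{proof}
A ring of $e$ lowers $Q_t^k$ by at least $Q_t^{k-1}(\nabla_em_t)^2/2$. The Nash and Jensen inequalities give
$$\frac d{dt}\EE Q_t^k\le-c\,\EE Q_t^{k+2/d}\le-c\,(\EE Q_t^k)^{1+2/(dk)},$$
so $\|Q_t\|_k\le C_kt^{-d/2}$. For $0<S<t$, we have $m_t(v)=\ip{h}{m_{t-S}}$, where $h:=M_{t-S,t}^{\mathsf T}\delta_v$ has the law of $m^v_S$ and is independent of the clocks before time $t-S$. Taking $S=t/2$ and applying Cauchy--Schwarz, as in \cite{Zuo}, we obtain
\begin{equation}\label{eq:ondiag}
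\|m_t(v)\|_k\le C_kt^{-d/2}.
\end{equation}

Now take $S=\sqrt t$ and $t':=t-S\ge t/2$. Condition on $h$, and express $\ip{h}{m_{t'}-\bar m_{t'}}$ by \eqref{eq:duhamel}. For $u\le t'/2$ we have $|\nabla_eP_{t'-u}h|\le Ct^{-(d+1)/2}$ by \eqref{eq:lclt}. So this part of the integral has $L^k$ norm at most $C_kt^{-(d+1)/2}$.

For the part $u>t'/2$ we use Kunita's inequality \cite[Theorem 4.4.23]{App}: for predictable $Z^e_u$,
$$\EE\Big|\sum_e\int Z^e_u\,d\widetilde N^e_u\Big|^k\le C_k\,\EE\Big(\sum_e\int(Z_u^e)^2\,du\Big)^{k/2}+C_k\sum_e\int\EE|Z^e_u|^k\,du .$$
In this range $\|\nabla_em_u\|_k\le C_kt^{-d/2}$ by \eqref{eq:ondiag}. Also $|\nabla_eP_{t'-u}h|\le2|h|_2$, and the sum over $e$ of the integrals of $(\nabla_eP_{t'-u}h)^2$ is at most $|h|_2^2$ by \eqref{eq:spec}. By Minkowski's inequality, this part has conditional $L^k$ norm at most $C_kt^{-d/2}|h|_2$. Since $\||h|_2\|_k\le C_kS^{-d/4}\le C_kt^{-1/8}$, we conclude that
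$$\|\ip{h}{m_{t'}-\bar m_{t'}}\|_k\le C_kt^{-d/2-1/8}.$$

Finally, \eqref{eq:lclt} gives $|\ip{h}{\bar m_{t'}}-\bar m_{t'}(v)|\le Ct^{-(d+1)/2}\sum_xh(x)|x-v|$. By Jensen's inequality and \eqref{eq:lclt}, the last sum has $L^k$ norm at most $C_k\sqrt S$. As $\bar m_t(v)=\EE\ip{h}{\bar m_{t'}}$, it follows that $\|\ip{h}{\bar m_{t'}}-\bar m_t(v)\|_k\le C_kt^{-d/2-1/4}$. One more application of \eqref{eq:lclt} replaces $\bar m_t$ by $\gamma_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
By the multiparameter ergodic theorem \cite[Chapter 6]{Kr}, the averages of $f_0$ over Euclidean balls about $0$ tend to $\mu$ almost surely, and those of $|f_0|$ are bounded. Fix such an $f_0$, so that $\sum_{|v|\le r}|f_0(v)|\le Kr^d$ for some $K$ and all $r\ge1$. The function $\gamma_t$ is a positive mixture of uniform distributions on these balls. Its total mass tends to $1$, and the weight of each fixed ball tends to $0$. Hence $\ip{\gamma_t}{f_0}\to\mu$.

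Let $r:=t^{1/2+1/(16d)}$. Lemma~\ref{lem:local} gives
$$\Big\|\sum_{|v|\le r}(m_t-\gamma_t)(v)f_0(v)\Big\|_{32}\le CKt^{-1/16}.$$
The sum over $|v|>r$ has $L^1$ norm at most $K\sum_{|v|>r}(\bar m_t+\gamma_t)(v)|v|^d$, which is $O(t^{-2})$ by the moment bounds in \eqref{eq:lclt} and their Gaussian analogues. Thus $\PP(|\ip{m_t-\gamma_t}{f_0}|>\eps\mid f_0)=O(t^{-2})$, and Lemma~\ref{lem:occupation} applies. By stationarity, the same holds at every vertex.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We build trees with many finite traps. A unit mass placed in a trap of size $n$ keeps the exit at level about $1/n$ for a time of order $n$ (Lemma~\ref{lem:reservoir}). If $n$ is large enough, then during this time an unlikely sequence of rings transports mass efficiently from the exit to the root. When sufficiently many vertices can influence the root in this way, some of them have huge initial opinions (Proposition~\ref{prop:blowup}).

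A \emph{backbone} is a spherically symmetric tree of bounded degree, rooted at $o$, in which every vertex has at least $2^{\lfloor j/2\rfloor}$ descendants $j$ generations below it, for every $j\ge1$. A \emph{reservoir} is a complete binary tree $R$ with $n=2^h-1\ge3$ vertices, whose root $r$ is joined by an edge to a backbone vertex $x$. In this section, $G$ is a backbone with finitely many reservoirs attached to each vertex. Backbone edges ring at a bounded rate at each vertex, so influence travels only a finite distance in finite time. In particular, $G$ is stochastically complete, even if its degrees are unbounded.

\begin{lem}\label{lem:reservoir}
Let $c:=1/2000$, and let $v$ be a uniform vertex of a reservoir $R$, independent of the clocks. With probability at least $c$, the set $\{t:m_t^v(r)\ge c/n\}$ has Lebesgue measure at least $cn$.
\end{lem}

\begin{proof}
Let $g\in\ell^2(V)$, and let $\bar g_j$ be its average over the $D_j$ backbone descendants of $x$ that lie $j$ generations below $x$. By Cauchy--Schwarz, $(\bar g_{j-1}-\bar g_j)^2$ is at most $1/D_j$ times the energy of $g$ between these two generations. Since $\bar g_j\to0$ and $\sum_{j\ge1}1/D_j\le3$, we get $g(x)^2\le3\cE(g)$.

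For an edge $e$ of $R\cup\{rx\}$, oriented towards $x$, let $n_e$ be the number of vertices of $R$ below $e$. Then $\ip{\one_R}{g}=ng(x)+\sum_en_e\nabla_eg$ and $\sum_en_e^2\le\sum_{j\ge0}2^j(2^{-j}n)^2=2n^2$. Hence
$$\ip{\one_R}{g}^2\le(\sqrt3+\sqrt2)^2n^2\cE(g)\le10n^2\cE(g).$$
Take $T:=40n$ and $g:=P_T\one_R$. By \eqref{eq:spec}, $\ip{\one_R}{P_T\one_R}\le n/2$. In other words, in expectation at least half of $m^v_T$ lies outside $R$.

Let $Y_t:=m^v_t(r)-m^v_t(x)$. The expected mass in $R$ decreases at rate $\EE Y_t/2$. Using this and \eqref{eq:flux}, we find that
$$\EE\int_0^TY_t\,dt\ge1,\qquad\EE\int_0^TY_t^2\,dt\le\frac6n .$$
The set $S:=\{t\le T:Y_t\ge1/(2T)\}$ thus satisfies $\EE\int_SY_t\,dt\ge1/2$, and Cauchy--Schwarz gives $\EE|S|\ge n/24$. As $|S|\le40n$, we get $\PP(|S|\ge n/48)\ge1/1920$. For $t\in S$ we have $m_t^v(r)\ge Y_t\ge1/(80n)$.
\end{proof}

Call a reservoir with root $r$ \emph{$(\alpha,q,\tau)$-visible} if
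$$\PP\big(m^r_t(o)\ge\alpha\text{ for some }t\le\tau\big)\ge q .$$
Put $C_1:=c^{-1}\log(2/c)$.

\begin{prop}\label{prop:blowup}
Suppose that $G$ contains disjoint families of reservoirs, indexed by $i\ge1$. Suppose that family $i$ consists of $K_i$ reservoirs that are $(\alpha_i,q_i,\tau_i)$-visible and have $n_i\ge C_1\tau_i/q_i$ vertices each. If
\begin{equation}\label{eq:many}
K_in_i\,\PP\big(|X|>i\,n_i/\alpha_i\big)\ge1\quad\text{for infinitely many }i,
\end{equation}
then the process blows up.
\end{prop}

\begin{proof}
Let $a(v):=\sup_tm^v_t(o)\le1$. Consider one reservoir in family $i$, omit the index $i$, and let $v$ be a uniform vertex of it. Let $\sigma_1$ be the first time at which $m^v_t(r)\ge c/n$, and let $\sigma_{j+1}$ be the first such time in $[\sigma_j+\tau,\infty)$. By Lemma~\ref{lem:reservoir}, $\PP(\sigma_J<\infty)\ge c$ for $J:=\lceil cn/\tau\rceil$.

Say that trial $j$ succeeds if $M_{\sigma_j,\sigma_j+t}(o,r)\ge\alpha$ for some $t\le\tau$. Given the past at a finite $\sigma_j$, this has probability at least $q$. Since masses are nonnegative, a success implies $a(v)\ge c\alpha/n$. The probability that $\sigma_J<\infty$ and the first $J$ trials fail is at most $(1-q)^J\le c/2$. Therefore $\PP(a(v)\ge c\alpha/n)\ge c/2$.

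It follows that, with probability at least $c/4$, at least $cK_in_i/4$ vertices of family $i$ have $a(v)\ge c\alpha_i/n_i$. By Fatou's lemma, with probability at least $c/4$ this occurs for infinitely many of the indices in \eqref{eq:many}. Fix such a realization of the clocks. Then
\begin{equation}\label{eq:divsum}
\sum_v\PP\big(a(v)|f_0(v)|>y\big)=\infty\quad\text{for every }y>0 .
\end{equation}

To rule out cancellations, let $f_0'$ be an independent copy of $f_0$, and put $Z:=f_0-f_0'$. If $\PP(|X|\le y_0)\ge1/2$, then $\PP(a(v)|Z(v)|>y)\ge\frac12\PP(a(v)|f_0(v)|>y+y_0)$. So by \eqref{eq:divsum} and Borel--Cantelli, for each $y$ there is almost surely a vertex with $a(v)|Z(v)|>y$. Take the first such vertex in a fixed enumeration, and reverse the signs of $Z$ at all other vertices. This preserves the law of $Z$. The values of
$$Z^*:=\sup_t\Big|\sum_vm_t^v(o)Z(v)\Big|$$
before and after the reversal add up to more than $2y$. Hence $\PP(Z^*>y)\ge1/2$ for every $y$, so $\PP(Z^*=\infty)\ge1/2$. By \eqref{eq:forward}, $\sup_t|f_t(o)|=\infty$ with conditional probability at least $1/4$, and so with positive probability.

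For any vertex $v$, the event $\{\sup_t|f_t(v)|=\infty\}$ has probability $0$ or $1$ by Kolmogorov's law. Indeed, changing finitely many initial opinions, and the clocks of finitely many edges during a bounded time interval, changes the profile at the end of that interval at only finitely many vertices. The difference then stays bounded forever.

It remains to pass from a vertex $v$ to a neighbor $v'$. At the first time when $|f_t(v)|\ge3y$, there is a probability bounded away from zero that $vv'$ is the next edge to ring among those meeting $v$ or $v'$. In that case $|f_t(v')|\ge y$ just before or just after the ring. So if $f_t(v)$ is almost surely unbounded, then $f_t(v')$ is unbounded with positive probability, and hence almost surely.
\end{proof}

To verify visibility, we follow a \emph{parcel}, initially of size $1$ and located at $r$. Each ring of an edge at its position halves the parcel. The parcel crosses that edge if the edge leads towards $o$, and otherwise stays where it is. At all times, the value of $m^r_t$ at the position of the parcel is at least its size.

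\begin{proof}[Proof of Theorem~\ref{thm:degree}(b)]
Let $\ell_i:=6i^2$ for $i\ge1$. In $\mathbb T_\Delta$, each backbone vertex at depth $\ell_i$ has $\Delta-2$ children and one reservoir, whose size $n_i$ is chosen below. All other backbone vertices have $\Delta-1$ children. Thus every backbone vertex except $o$ has degree $\Delta$, and there are $K_i=(\Delta-1)^{\ell_i+o(\ell_i)}$ reservoirs at depth $\ell_i$.

We claim that these reservoirs are $(\alpha_i,q_i,2\ell_i)$-visible, whatever their sizes, with
\begin{equation}\label{eq:rates}
\alpha_i=\lambda^{\ell_i+o(\ell_i)},\qquad q_i=\beta^{\ell_i+o(\ell_i)},
\end{equation}
for constants $\lambda,\beta\in(0,1)$ satisfying $\lambda(\Delta-1)>1$. Write $\ell=\ell_i$.

\smallskip
\noindent{\bf Case $\Delta\ge4$.} With probability $1/3$, the first ring at $r$ moves the parcel to the backbone. Each later ring at its position moves it forward with probability $1/\Delta$. So it reaches $o$ after exactly $4\ell/3$ further rings with probability
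$$\binom{4\ell/3-1}{\ell-1}\Delta^{-\ell}\Big(1-\frac1\Delta\Big)^{\ell/3}.$$
Given these events, the journey has expected duration at most $\ell$, so it lasts at most $2\ell$ with probability at least $1/2$. By Stirling's formula, \eqref{eq:rates} holds with
\begin{equation}\label{eq:lb}
\lambda=2^{-4/3},\qquad\beta=\frac{4^{4/3}}{3\Delta}\Big(1-\frac1\Delta\Big)^{1/3}.
\end{equation}
Here $\lambda(\Delta-1)\ge3\cdot2^{-4/3}>1$.

\smallskip
\noindent{\bf Case $\Delta=3$.} Let $z,z',z''$ be consecutive vertices on the path to $o$. At most seven edges meet them. With probability at least $\exp(-7)/24$, the rings of these edges in a given unit time interval are exactly $zz',z'z'',zz',z'z''$, in this order. These rings transform $(1,0,0)$ into $(\frac38,\frac5{16},\frac5{16})$. During the first time unit, half of the mass moves from $r$ to the backbone with probability at least $\exp(-5)$. Follow this by $\ell/2$ blocks as above. This gives \eqref{eq:rates} with $\lambda=\sqrt5/4>1/2$ and $\beta^2=\exp(-7)/24$.

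\smallskip
Let $n_i$ be the least number of the form $2^h-1$ with $n_i\ge2C_1\ell_i/q_i$, and put $z_i:=i\,n_i/\alpha_i$. Then $z_i=(\lambda\beta)^{-\ell_i+o(\ell_i)}$ and $K_in_i=z_i^{p_-+o(1)}$, where
$$p_-=p_-(\Delta):=\frac{\log((\Delta-1)/\beta)}{\log(1/(\lambda\beta))}.$$
We have $p_->1$ because $\lambda(\Delta-1)>1$. Suppose that $\EE|X|^p=\infty$ and $p<p'<p_-$. Then $\PP(|X|>z)\ge z^{-p'}$ for arbitrarily large $z$. For such $z$, choose $i$ with $z_i\le z<z_{i+1}$. As $\log z_{i+1}/\log z_i\to1$, we get $\PP(|X|>z_i)\ge z_i^{-p'-o(1)}$. So \eqref{eq:many} holds, and the process blows up by Proposition~\ref{prop:blowup}.

Part (a) now forces $p_-\le p_+<2$. For $\Delta\ge4$, \eqref{eq:lb} gives $\lambda^2\beta(\Delta-1)=\frac13(1-1/\Delta)^{4/3}$, whence
$$2-p_-=\frac{\log\big(1/(\lambda^2\beta(\Delta-1))\big)}{\log(1/(\lambda\beta))}=\frac{\log3+O(1/\Delta)}{\log\Delta+O(1)}.\qedhere$$
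\end{proof}

\section{Graphs of unbounded degree}

Without a degree bound Proposition~\ref{prop:w} is unavailable, but \eqref{eq:all} still holds, and it suffices under a weak second moment. For the converse, we attach very many reservoirs to single vertices.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose that $\mu=0$ and $\PP(|X|>z)\le K/z^2$ for all $z>0$. Fix $\eps>0$. We claim that there is $C<\infty$ such that
\begin{equation}\label{eq:weak}
\PP\big(|\ip{g}{f_0}|>\eps\big)\le C|g|_2^2\qquad\text{whenever }|g|_1\le2 .
\end{equation}
We may assume that $2K|g|_2^2\le\eps/2$. Let $Z_v:=g(v)f_0(v)\one\{|g(v)f_0(v)|\le1\}$. The probability that some term is altered by this truncation is at most $K|g|_2^2$. Integrating the tail bound gives $|\EE Z_v|\le2Kg(v)^2$ and $\EE Z_v^4\le2Kg(v)^2$. Moreover,
$$\sum_v\EE Z_v^2\le\EE|X|^{3/2}\sum_v|g(v)|^{3/2}\le C|g|_2 .$$
So $\sum_vZ_v$ has mean at most $\eps/2$ in absolute value, and fourth central moment at most $C|g|_2^2$. Markov's inequality proves \eqref{eq:weak}.

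Apply \eqref{eq:weak} to $g=m_t-\bar m_t$, conditionally on the clocks. By \eqref{eq:all},
$$\int_0^\infty\PP\big(|\ip{m_t}{f_0}-P_tf_0(o)|>\eps\big)\,dt<\infty .$$
Lemma~\ref{lem:heat} with $p=3/2$ now yields \eqref{eq:criterion}, so the process converges.

Conversely, suppose that $z^2\PP(|X|>z)$ is unbounded. Take the infinite binary tree as the backbone, and fix a ray $o,x_1,x_2,\dots$ in it. We attach $K_i\ge1$ reservoirs of size $n_i$ to $x_i$, choosing these numbers inductively. Consider the event that each of the first $i+1$ rings at the position of the parcel moves it forward. It shows that the reservoirs at $x_i$ are $(\alpha_i,q_i,\tau_i)$-visible with
$$\alpha_i=2^{-i-1},\qquad\tau_i=2(i+1),\qquad q_i=\frac{\eps_i}{K_i},\qquad\text{where }\ \eps_i:=\frac1{24}\prod_{j<i}\frac1{K_j+3}.$$
Given a large $z$, let $n_i$ be the largest number of the form $2^h-1$ with $i\,n_i/\alpha_i\le z$, and let $K_i:=\lfloor\eps_in_i/(C_1\tau_i)\rfloor$. Then $n_i\ge C_1\tau_i/q_i$. Also $K_in_i\ge c_iz^2$ for all large $z$, where $c_i>0$ does not depend on $z$. We can therefore choose $z$ so that $K_in_i\PP(|X|>z)\ge1$. Proposition~\ref{prop:blowup} shows that the process blows up.
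\end{proof}

\section{Open problems and future directions}

\begin{enumerate}
\item Theorem~\ref{thm:degree} determines the critical exponent for degrees at most $\Delta$ only up to an error $O(\log^{-2}\Delta)$. What is its exact value, say for $\Delta=3$?
\item The trees in Section~\ref{sec:lower} are very inhomogeneous. Does the conjecture of Gantert and Vilkas hold on every vertex-transitive graph?
\end{enumerate}

\end{document}
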